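\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pr}{\Pi^\lambda}
\newcommand{\Rp}{R^+_{\lambda,\theta}}
\newcommand{\Sig}{\Sigma_{\lambda,\theta}}
\newcommand{\dbslash}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
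\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Marsden-Weinstein reductions in arbitrary characteristic]
{Decomposition and normality of Marsden-Weinstein reductions
in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 16G20; Secondary 14L24, 53D20}

\begin{abstract}
Crawley-Boevey showed that in characteristic zero a Marsden-Weinstein
reduction for representations of a quiver is a product of symmetric
products of simpler reductions. We prove this in every characteristic,
for all deformation and stability parameters. We also show that the
reductions are normal and find equations for them. In the undeformed
affine case we deduce that the decomposition holds over the integers.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $K$ is an algebraically closed field of arbitrary
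characteristic and $Q$ is a finite quiver on a set $I$ of vertices.
Its double $\overline{Q}$ has arrows $a:t(a)\to h(a)$ and
$a^*:h(a)\to t(a)$ for each $a\in Q$. Given $\alpha\in\N^I$, the group
$G=\GL(\alpha)=\prod_i\GL(\alpha_i,K)$ acts on
\[
V=\Rep(\overline{Q},\alpha)=
\bigoplus_{a\in\overline{Q}}\Hom(K^{\alpha_{t(a)}},K^{\alpha_{h(a)}}),
\qquad
E=\End(\alpha)=\bigoplus_{i\in I}\End(K^{\alpha_i}),
\]
and the moment map $\mu=\mu_\alpha:V\to E$ is given by
$\mu(x)=\sum_{a\in Q}(x_ax_{a^*}-x_{a^*}x_a)$.
We view $\lambda\in K^I$ as a central element of $E$. The points of
$\mu^{-1}(\lambda)$ are then the modules of dimension $\alpha$ for the
deformed preprojective algebra $\pr=K\overline{Q}/\mathfrak{I}$ of
\cite{CBH}. Here $\mathfrak{I}$ is generated by
$\sum_{a\in Q}(aa^*-a^*a)-\sum_i\lambda_ie_i$, and the $e_i$ are the
trivial paths.

Let $\theta\in\Z^I$. A representation of dimension $\alpha$ is
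\emph{semistable} if $\theta\cdot\alpha=0$ and $\theta\cdot\beta\le0$
for the dimension vector $\beta$ of each subrepresentation. The
semistable representations form an abelian category, whose simple and
semisimple objects are called \emph{stable} and \emph{polystable}.
Let $V^{ss}\subseteq V$ be the semistable locus and let
$X(\alpha)=\mu^{-1}(\lambda)\cap V^{ss}$, with its reduced structure.
We study the \emph{Marsden-Weinstein reduction}
\[
N(\alpha)=N_{\lambda,\theta}(\alpha)=X(\alpha)\dbslash G,
\]
whose points are the isomorphism classes of polystable $\pr$-modules of
dimension $\alpha$, see \cite{King}. For $\theta=0$ it is the affine
variety considered in \cite{CBde}.

Put $p(\alpha)=1-\alpha\cdot\alpha+\sum_{a\in Q}\alpha_{t(a)}\alpha_{h(a)}$.
Let $\Rp$ be the set of positive roots $\beta$ for $Q$ with
$\lambda\cdot\beta=0$ in $K$ and $\theta\cdot\beta=0$ in $\Z$, and let
$\N\Rp$ be the monoid which it generates. Let $\Sig$ consist of those
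$\beta\in\Rp$ such that $p(\beta)>\sum_jp(\beta^{(j)})$ for every
expression $\beta=\sum_j\beta^{(j)}$ as a sum of two or more elements
of $\Rp$. Writing $S^m$ for the $m$th symmetric product, we can state
the main theorem.

\begin{thm}\label{t:main}
The variety $N(\alpha)$ is nonempty if and only if $\alpha\in\N\Rp$.
In this case, among the decompositions of $\alpha$ into elements of
$\Sig$ there is one which is refined by all the others. If it consists
of the distinct roots $\sigma^{(1)},\dots,\sigma^{(s)}$ with
multiplicities $m_1,\dots,m_s$, then the direct sum of modules induces
an isomorphism of varieties
\[
\prod_{t=1}^s S^{m_t}N(\sigma^{(t)})\longrightarrow N(\alpha).
\]
\end{thm}

The following is proved at the same time. For
$u\in e_iK\overline{Q}e_i$ and $k\ge1$, let $c_k(u)\in K[V]^G$ be the
function $x\mapsto\tr\Lambda^k(x_u)$, where $x_u$ is the action of $u$
on $K^{\alpha_i}$.

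\begin{thm}\label{t:normal}
Let $\alpha\in\N\Rp$.

(1) $N(\alpha)$ is normal and irreducible, of dimension
$2\sum_tm_tp(\sigma^{(t)})$, and the natural map
$N(\alpha)\to V^{ss}\dbslash G$ is a closed embedding.

(2) A stable $\pr$-module of dimension $\alpha$ exists if and only if
$\alpha\in\Sig$.

(3) If $\theta=0$, then $K[N(\alpha)]$ is the quotient of $K[V]^G$ by
the ideal generated by the $c_k(u)$ with $k\ge1$, $i\in I$ and
$u\in e_i\mathfrak{I}e_i$.
\end{thm}

When $\lambda=0$ the decomposition of $\alpha$ does not depend on $K$,
and the results for the different fields fit together.

\begin{cor}\label{c:integral}
Let $\lambda=0$ and $\theta=0$. There are graded rings
$\cR_\Z(\alpha)$, free over $\Z$, such that
$\cR_\Z(\alpha)\otimes K\cong K[N(\alpha)]$ for every algebraically
closed field $K$, and
\[
\cR_\Z(\alpha)\cong\bigotimes_{t=1}^s
\bigl(\cR_\Z(\sigma^{(t)})^{\otimes m_t}\bigr)^{S_{m_t}}.
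\]
In particular the Hilbert series of $N(\alpha)$ is the same in all
characteristics.
\end{cor}

For other $\lambda$ there are reductions with no counterpart in
characteristic zero.

\begin{exa}
Let $Q$ have one vertex and one loop, let $\lambda=1$ and $\theta=0$,
and let $K$ have characteristic $\ell>0$. Then
$\Rp=\{\ell,2\ell,\dots\}$ and $\Sig=\{\ell\}$. Thus $\Sig$ contains a
divisible isotropic root, in contrast with
\cite[Proposition 1.2]{CBde}. Here $\pr$ is the Weyl algebra, which is
Azumaya of degree $\ell$ over a polynomial ring in two variables. So
$N(\ell)\cong\mathbb{A}^2$ and $N(m\ell)\cong S^m\mathbb{A}^2$.
\end{exa}

In characteristic zero and with $\theta=0$, Theorem~\ref{t:main} is the
main theorem of Crawley-Boevey's paper \cite{CBde}, and he proved
normality in \cite{CBno}. Bellamy and Schedler \cite{BS} extended both
results, and the description of the stable dimension vectors, to
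$\theta\neq0$ when $K=\mathbb{C}$ and $\lambda$ is real. For $\theta=0$,
part (2) of Theorem~\ref{t:normal} is in \cite{CBmm} for all $K$, and we
use it. For fixed data one can pass from characteristic zero to all
sufficiently large characteristics by base change, as in
\cite[Appendix B]{CBV}. The closest results we know which cover small
characteristics are Vaccarino's theorem on commuting matrices
\cite{Vac}, which gives Theorem~\ref{t:main} for the one-loop quiver
with $\lambda=0$, and Donkin's extension \cite{Dcc} to all
characteristics of the Kraft--Procesi theorem \cite{KP} on closures of
conjugacy classes.

The proof in \cite{CBde} depends on the Reynolds operator and on the
generation of invariants by traces and power sums, none of which is
available here. We argue in the opposite order. We first show that a
certain scheme $\cN(\alpha)$ with the same points as $N(\alpha)$ is
normal and connected, and then derive the decomposition from its
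irreducibility. As in \cite{Dcc}, good filtrations replace the Reynolds
operator. Normality comes from a weight argument of the kind used by
Teleman \cite{Tel} and Halpern-Leistner \cite{HL}.

One question is left open. The scheme $\cN(\alpha)$, which turns out to
equal $N(\alpha)$, agrees with the quotient of the scheme-theoretic
fibre of $\mu$ if $K$ has characteristic zero, or if $\mu$ is flat as a
map to the trace zero subspace of $E$. (When both conditions hold, that
quotient was shown to be reduced by Zhou \cite{Zhou}.) In the remaining
cases we do not decide whether the quotient of the scheme-theoretic
fibre can have nilpotent functions. Like the theorem of \cite{CBde}, the
theorems above concern its underlying variety.

\section{Preliminary results}\label{s:prelim}
Let $(\alpha,\beta)=2\alpha\cdot\beta-
\sum_{a\in\overline{Q}}\alpha_{t(a)}\beta_{h(a)}$ and
$q(\alpha)=\frac12(\alpha,\alpha)=1-p(\alpha)$, so that
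\begin{equation}\label{e:padd}
p(\beta+\gamma)=p(\beta)+p(\gamma)-1-(\beta,\gamma).
\end{equation}
The coordinate vectors are written $\epsilon_i$. The \emph{fundamental
region} is the set of nonzero $\alpha\in\N^I$ with connected support and
$(\alpha,\epsilon_i)\le0$ for all $i$; its elements are roots
\cite{Kac}. If $\alpha\in\N^I$ and $(\alpha,\epsilon_i)>0$ then $i$ is
loopfree. For loopfree $i$ the reflection
$s_i(\beta)=\beta-(\beta,\epsilon_i)\epsilon_i$ permutes the positive
roots other than $\epsilon_i$. The one-loop quiver counts as extended
Dynkin. We write $E^\circ=\End(\alpha)^\circ$ for the subspace of $E$ on
which the total trace vanishes; it contains the image of $\mu$.

We need the following parts of \cite[Theorems 1.1, 1.2, 5.6]{CBmm},
which are proved there for any algebraically closed field.

\begin{thm}\label{t:cb}
Let $0\neq\alpha\in\N^I$.

(1) If $p(\alpha)\ge\sum_jp(\beta^{(j)})$ whenever $\alpha$ is the sum
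of nonzero $\beta^{(j)}\in\N^I$, then $\mu:V\to E^\circ$ is flat.

(2) There is a simple $\pr$-module of dimension $\alpha$ if and only if
$\alpha\in\Sigma_{\lambda,0}$, and then $\mu^{-1}(\lambda)$ is
irreducible.

(3) If $\alpha\notin\Sigma_{0,0}$, then $\alpha=\beta+\gamma$ for some
nonzero $\beta,\gamma\in\N^I$ with $(\beta,\gamma)\ge-1$.
\end{thm}

For $\pr$-modules $M$ and $M'$ there is a complex $C(M,M')$,
\[
\bigoplus_{i}\Hom(M_i,M'_i)\xrightarrow{d^0}
\bigoplus_{a\in\overline{Q}}\Hom(M_{t(a)},M'_{h(a)})\xrightarrow{d^1}
\bigoplus_{i}\Hom(M_i,M'_i),
\]
whose maps are blocks of the infinitesimal group action and of the
differential of $\mu$ at $M'\oplus M$, see \cite{CBex}. The kernel of
$d^0$ is $\Hom(M,M')$, and the kernel of $d^1$ parametrizes the block
triangular module structures with submodule $M'$ and quotient $M$. Up to
signs, $C(M,M')$ is dual to $C(M',M)$, using the trace pairing on the
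outer terms and
\[
\omega(\eta,\eta')=\sum_{a\in Q}
\bigl(\tr(\eta_a\eta'_{a^*})-\tr(\eta_{a^*}\eta'_a)\bigr)
\]
on the middle term. Thus the cokernel of $d^1$ is $\Hom(M',M)^*$.

In particular $\mu:V\to E^\circ$ is smooth at any \emph{brick}, that is,
any module with endomorphism algebra $K$, and its fibre there has
dimension $\alpha\cdot\alpha-1+2p(\alpha)$. Hence the stable modules
form an open subset of $N(\alpha)$ which is empty or of dimension
$2p(\alpha)$.

When working at a loopfree vertex $i$ we may suppose that all arrows of
$Q$ incident with $i$ have head $i$, since reversing an arrow only
amounts to replacing $(x_a,x_{a^*})$ by $(x_{a^*},-x_a)$. A
representation $M$ then gives maps
\begin{equation}\label{e:AB}
M_i\xrightarrow{\,A=(x_{a^*})\,}
W=\bigoplus_{a\in Q,\ h(a)=i}M_{t(a)}
\xrightarrow{\,B=(x_a)\,}M_i .
\end{equation}
The $i$th component of $\mu$ is $BA$. For $j\neq i$, the maps $A$ and
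$B$ enter the $j$th component only through the term
$-\sum_{a:j\to i}(AB)_{aa}$.

\begin{lem}\label{l:finite}
If $\alpha=\sum_j\beta^{(j)}$, the direct sum map
$\prod_jN(\beta^{(j)})\to N(\alpha)$ is finite.
\end{lem}

\begin{proof}
The corresponding map between the cones
$\Rep(\overline{Q},\beta)\dbslash\GL(\beta)$ is homogeneous and sends
only the vertex to the vertex, so it is finite. Each $N(\beta)$ is
proper over its cone \cite{King}, so the given map is proper. Its fibres
are finite by the Jordan--H\"older theorem.
\end{proof}

We call a module for a connected reductive group \emph{good} if it has a
good filtration. We use the following facts, for which see
\cite[II.4]{J}; all our modules have countable dimension. A module $M$
is good if and only if $\Ext^1(\Delta,M)=0$ for all Weyl modules
$\Delta$. Good modules have no higher cohomology. Goodness is preserved
by tensor products, direct summands, direct limits, quotients by good
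submodules and restriction to Levi subgroups. By \cite{Dq}, the
coordinate ring of the representation space of any quiver is good, and
its invariants are generated by the $c_k(u)$ with $u$ an oriented cycle.
It follows that $K[E]$ and $K[E^\circ]=K[E]/(\tr)$ are good
$G$-modules, as is $K[V_f]$, where $V_f$ is the locus on which a
semi-invariant $f$ is nonzero.

Suppose that a connected reductive group $H$ acts on an affine variety
$Y$, and that $\phi:Y\to U$ is an equivariant morphism to a
finite-dimensional $H$-module. Define an ideal of $K[Y]^H$ and its
quotient ring by
\[
J(\phi)=\{\,F(y,\phi(y))\mid F\in K[Y\times U]^H,\ F(y,0)=0\,\},
\qquad
\cR(\phi)=K[Y]^H/J(\phi).
\]
Let $\cK(\phi)=K[Y]\otimes\Lambda^\bullet U^*$ be the Koszul complex of
$\phi$, in cohomological degrees $\le0$.

\begin{lem}\label{l:koszul}
(1) A closed orbit $Hy$ defines a point of $\Spec\cR(\phi)$ if and only
if $\phi(y)=0$.

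(2) If $K[Y]$ and $K[U]$ are good, then the natural map from $K[Y]^H$ to
the hypercohomology $\HH^0(H,\cK(\phi))$ is surjective with kernel
$J(\phi)$. If moreover $\phi$ is flat, then $\cR(\phi)$ is the ring of
invariants of the scheme $\phi^{-1}(0)$.
\end{lem}

\begin{proof}
(1) If $\phi(y)=0$ then $J(\phi)$ vanishes at $y$. Otherwise the orbits
of $(y,0)$ and $(y,\phi(y))$ are distinct. They are closed, since
$Y\times0$ and the graph of $\phi$ are closed copies of $Y$. So an
invariant $F$ separates them, and after subtracting $F(-,0)$ it gives an
element of $J(\phi)$ which is nonzero at $y$.

(2) Let $\mathfrak{m}$ be the ideal of the origin in $K[U]$, and
consider the normalized bar complex, with terms
$K[Y]\otimes\mathfrak{m}^{\otimes n}$, which computes
$\operatorname{Tor}^{K[U]}(K[Y],K)$. Let $\mathcal{B}_d$ be the
subcomplex spanned by the tensors of total degree at most $d$ in the
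factors $\mathfrak{m}$. Then $\mathcal{B}_d/\mathcal{B}_{d-1}$ is the
tensor product of $K[Y]$ with the degree $d$ part of the bar complex for
$\operatorname{Tor}^{K[U]}(K,K)$, so its homology is
$K[Y]\otimes\Lambda^dU^*$, in homological degree $d$. It follows that
antisymmetrization is an equivariant quasi-isomorphism
$\cK(\phi)\to\mathcal{B}_d$ for each $d\ge\dim U$.

Now $\mathcal{B}_d$ is a bounded complex of good modules, so its
hypercohomology is the cohomology of $\mathcal{B}_d^H$. Letting $d$
increase, we find that $\HH^0(H,\cK(\phi))$ is the cokernel of
$(K[Y]\otimes\mathfrak{m})^H\to K[Y]^H$, which is $\cR(\phi)$. If $\phi$
is flat then $\cK(\phi)$ resolves the coordinate ring of $\phi^{-1}(0)$,
giving the last assertion.
\end{proof}

The variety $V^{ss}\dbslash G$ is covered by affine open sets
$V_f\dbslash G$ with $f$ a semi-invariant. We define $\cN(\alpha)$ to be
the closed subscheme given on each of these by the ideal $J(\phi)$ for
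$\phi=\mu-\lambda:V_f\to E$. These ideals agree on overlaps, because
$J(\phi)$ commutes with inverting an invariant. If
$\lambda\cdot\alpha=0$ we get the same ideals on replacing $E$ by
$E^\circ$. Indeed, the kernel of
$K[V_f\times E]\to K[V_f\times E^\circ]$ is good, so every invariant
lifts.

The natural map $N(\alpha)\to V^{ss}\dbslash G$ is finite, since $G$ is
reductive. It factors through $\cN(\alpha)$, and by
Lemma~\ref{l:koszul}(1) the map $N(\alpha)\to\cN(\alpha)$ is bijective,
hence a homeomorphism.

\begin{lem}\label{l:gens}
For $\mu-\lambda:V\to E$, the ideal $J(\mu-\lambda)$ is generated by the
$c_k(u)$ with $k\ge1$, $i\in I$ and $u\in e_i\mathfrak{I}e_i$.
\end{lem}

\begin{proof}
We can regard $V\times E$ as the representation space of the quiver
obtained from $\overline{Q}$ by adding a loop at each vertex. By the
description of its invariants, those vanishing on $V\times0$ are
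generated, as an ideal, by the $c_k(u)$ with $u$ a linear combination of
cycles at one vertex, each involving a new loop. Substituting the
defining relations of $\pr$ for the new loops gives the result.
\end{proof}

\section{Removing the unstable locus}
In this section $\alpha\neq0$ and
$\lambda\cdot\alpha=\theta\cdot\alpha=0$. We write $\cK$ for the Koszul
complex of $\mu-\lambda:V\to E^\circ$, considered as a complex of
equivariant sheaves on $V$. We write $\HH_G^*$ for equivariant
hypercohomology, that is, hypercohomology on the quotient stack. Thus
$\HH^0_G(V,\cK)=\cR(\mu-\lambda)$ by Lemma~\ref{l:koszul}.

The next result is a form of the quantization theorem of
\cite{Tel,HL}. We give a proof valid in any characteristic.

\begin{pro}\label{p:weights}
Suppose that $(\beta,\alpha-\beta)<0$ for all $0<\beta<\alpha$ with
$\theta\cdot\beta\neq0$. Then the restriction map
$\HH_G^*(V,\cK)\to\HH_G^*(V^{ss},\cK)$ is an isomorphism.
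\end{pro}

\begin{proof}
We use Harder--Narasimhan filtrations for the slope
$\theta\cdot\beta/\sum_i\beta_i$, see \cite[Section 3]{Rei}. One obtains
$V^{ss}$ from $V$ by removing finitely many strata in turn, each closed
in what remains at that stage. So let $S$ be the stratum of type
$(\beta^{(1)},\dots,\beta^{(r)})$, with $r\ge2$ and decreasing slopes,
and suppose that $S$ is closed in the $G$-stable open set $U$. It is
enough to show, for each $n$, that the equivariant cohomology of
$\cO_U\otimes\Lambda^n(E^\circ)^*$ with supports in $S$ vanishes.

Write $K^\alpha=\bigoplus_sK^{\beta^{(s)}}$, and let $\rho$ be the
one-parameter subgroup of $G$ which has weight $-s$ on the $s$th
summand. Subscripts on $V$ and on $\g=\operatorname{Lie}G$ refer to
weights for $\rho$. Let $P$ be the parabolic subgroup with Lie algebra
$\g_{\ge0}$. Let $Y_0\subseteq V_0$ be the open set of direct sums
$\bigoplus_sM^{(s)}$ in which each $M^{(s)}$ is semistable for the
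slope, and let $Y=Y_0\times V_{>0}$.

By uniqueness of the Harder--Narasimhan filtration, the map
$G\times^PY\to S$ is bijective, and it is proper, being the restriction
over $S$ of $G\times^PV_{\ge0}\to V$. For $y\in Y$ the map
$\g/\g_{\ge0}\to V/V_{\ge0}$ given by the action on $y$ is injective,
because the associated graded map has kernel
$\bigoplus_{s<t}\Hom(M^{(s)},M^{(t)})=0$. Thus $S\cong G\times^PY$ is
smooth, and on $Y$ its normal bundle $\mathcal{T}$ is the cokernel of
this injective map.

Let $b_V$ and $b_\g$ be the sums of the positive weights on $V$ and on
$\g$, with multiplicities. Counting dimensions gives
\[
2b_\g-b_V=\sum_{s<t}(t-s)(\beta^{(s)},\beta^{(t)})
=\sum_{k=1}^{r-1}(\gamma^{(k)},\alpha-\gamma^{(k)}),
\]
where $\gamma^{(k)}=\beta^{(1)}+\dots+\beta^{(k)}$. Since
$\theta\cdot\gamma^{(k)}>0$, this number is negative.

The only nonzero local cohomology sheaf of $\cO_U$ along $S$ is the
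union of an ascending chain of equivariant subsheaves with quotients
$(\Sym^k\mathcal{T}^*)^*\otimes\det\mathcal{T}$, for $k\ge0$. So it
suffices to show that the bundles
\[
\mathcal{E}=(\Sym^k\mathcal{T}^*)^*\otimes\det\mathcal{T}
\otimes\Lambda^n(E^\circ)^*
\]
have $H_G^*(S,\mathcal{E})=H_P^*(Y,\mathcal{E}|_Y)=0$. Both $V$ and $\g$
are self-dual. Hence at a point of $Y_0$ the weights of $\mathcal{T}$
are negative with sum $b_\g-b_V$, while those of $\Lambda^n(E^\circ)^*$
are at most $b_\g$. So all weights of $\mathcal{E}$ at such a point are
negative.

Cover $Y$ by the inverse images of affine open subsets of $Y_0$. The
functions on these sets have weights $\le0$, so by the graded Nakayama
lemma the sections of $\mathcal{E}$ on them have negative weights.
Therefore each $P$-module $M=H^j(Y,\mathcal{E}|_Y)$ has only negative
weights. If $P_u$ is the unipotent radical of $P$, then $K[P_u]$ has
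weights $\le0$, and the Hochschild complex shows that $H^*(P_u,M)$ has
only negative weights. As $\rho$ is central in $P/P_u$, the
Hochschild--Serre spectral sequence gives $H^*(P,M)=0$. Thus
$H^*_P(Y,\mathcal{E}|_Y)=0$.
\end{proof}

The hypothesis can be checked with the following inequality, which goes
back to Kac \cite{Kac}.

\begin{lem}\label{l:kac}
Let $\alpha$ be in the fundamental region and $0<\beta<\alpha$. Then
$(\beta,\alpha-\beta)<0$, unless the support of $\alpha$ is extended
Dynkin and both $\alpha$ and $\beta$ are multiples of its minimal
positive imaginary root $\delta$.
\end{lem}

\begin{proof}
Pass to the support of $\alpha$ and put $u_i=\beta_i/\alpha_i$. Then
\[
(\beta,\alpha-\beta)=\sum_i(\alpha,\epsilon_i)\alpha_iu_i(1-u_i)
-\sum_{a\in Q}\alpha_{h(a)}\alpha_{t(a)}(u_{h(a)}-u_{t(a)})^2\le0 .
\]
Equality forces the $u_i$ to have a common value strictly between $0$
and $1$, and then $(\alpha,\epsilon_i)=0$ for all $i$. This is the
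excepted case.
\end{proof}

\section{The conical case}
In this section $\lambda=0$. We write $\cR_Q(\alpha)$, or just
$\cR(\alpha)$, for the graded ring $\cR(\mu_\alpha)$. Its spectrum is
$\cN(\alpha)$ for $\theta=0$. Our aim is the following result.

\begin{thm}\label{t:cone}
$\cR_Q(\alpha)$ is a normal domain for all $Q$ and $\alpha$.
\end{thm}

We say that a nonzero $\alpha\in\N^I$ is \emph{tight} if
$(\beta,\alpha-\beta)<0$ for all $0<\beta<\alpha$.

\begin{lem}\label{l:flat}
If $\alpha$ is tight then $\mu:V\to E^\circ$ is flat.
\end{lem}

\begin{proof}
If $\alpha=\sum_j\beta^{(j)}$ with at least two terms, all nonzero, then
$(\beta^{(1)},\beta^{(j)})<0$ for some $j>1$. By \eqref{e:padd},
combining these two terms does not decrease $\sum_jp(\beta^{(j)})$. Thus
$\sum_jp(\beta^{(j)})\le p(\alpha)$ by induction, and
Theorem~\ref{t:cb}(1) applies.
\end{proof}

\begin{lem}\label{l:tight}
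If $\alpha$ is tight then $\cR(\alpha)$ is a normal domain. If $\alpha$
is also indivisible, then $\dim\cR(\alpha)\le2p(\alpha)$.
\end{lem}

\begin{proof}
Choose $\theta$ with $\theta\cdot\alpha=0$ and $\theta\cdot\beta\neq0$
for all $0<\beta<\alpha$ not proportional to $\alpha$. Let $X$ be the
scheme $\mu^{-1}(0)\cap V^{ss}$. By flatness it is a complete
intersection, and Proposition~\ref{p:weights} gives
$\cR(\alpha)\cong H^0(X,\cO_X)^G$. We show that the non-bricks have
codimension at least two in $X$. Then $X$ is normal by Serre's
criterion, so $\cR(\alpha)$ is a product of normal domains. There is
exactly one factor, since $\cR(\alpha)$ is graded with $K$ in degree
zero.

If $\alpha$ is indivisible then all points of $X$ are stable, hence
bricks. Moreover $X\dbslash G$ has dimension $2p(\alpha)$, which gives
the stated bound.

Otherwise $\alpha=m\beta$ with $\beta$ indivisible and $m\ge2$.
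Tightness implies that $q(\beta)<0$, that the support of $\alpha$ is
connected, and that $(\alpha,\epsilon_i)<(\epsilon_i,\epsilon_i)\le2$
for $i$ in the support. Since $m$ divides $(\alpha,\epsilon_i)$, the
vector $\beta$ is in the fundamental region. So all its positive
multiples $\gamma$ are tight by Lemma~\ref{l:kac}, and
$\dim\mu_\gamma^{-1}(0)=\gamma\cdot\gamma-1+2p(\gamma)$.

A module $M$ in $X$ which is not stable has a stable submodule $M'$ of
dimension $\gamma=k\beta$, with semistable quotient $M''$ of dimension
$\gamma'=k'\beta$, where $k,k'\ge1$. Put
\[
n=-(\gamma,\gamma')=-2kk'q(\beta),\qquad
h=\dim\Hom(M',M'')\le k'\le n/2 .
\]
For given $M'$ and $M''$, the complex $C(M'',M')$ shows that the block
triangular module structures form a space of dimension
$\gamma\cdot\gamma'+n+h$. The subspace underlying $M'$ moves in a
product of Grassmannians of dimension $\gamma\cdot\gamma'$. Hence, by
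\eqref{e:padd}, the modules $M$ which arise with $h=0$ form a set of
dimension at most
\[
\dim\mu_\gamma^{-1}(0)+\dim\mu_{\gamma'}^{-1}(0)+2\gamma\cdot\gamma'+n
=\dim X-(n-1).
\]
If $h>0$, then for given $M''$ the module $M'$ lies in one of finitely
many orbits, each of dimension $\gamma\cdot\gamma-1$. So the resulting
modules $M$ have codimension at least $n-1+2p(\gamma)-h\ge4$.

Since $n$ is even, only the case $h=0$, $n=2$ remains. Here $k=k'=1$, so
$M'$ and $M''$ are non-isomorphic stable modules, and $M$ is a brick
unless the extension splits. The split extensions are conjugate to block
diagonal modules, so they form a set of dimension at most
$\dim\mu_\gamma^{-1}(0)+\dim\mu_{\gamma'}^{-1}(0)+2\gamma\cdot\gamma'
=\dim X-3$.
\end{proof}

The next lemma is the counterpart for the rings $\cR(\alpha)$ of
\cite[Lemma 2.3]{CBde}, a result credited there to Maffei.

\begin{lem}\label{l:drop}
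If $\alpha_i>0$, then restriction to
$\Rep(\overline{Q},\alpha-\epsilon_i)\subseteq V$ induces a surjection
$\cR(\alpha)\to\cR(\alpha-\epsilon_i)$. It is an isomorphism if
$(\alpha,\epsilon_i)>0$.
\end{lem}

\begin{proof}
Restriction sends $c_k(u)$ to $c_k(u)$ whenever $u$ is a linear
combination of nontrivial cycles. So it is surjective on invariants, and
by Lemma~\ref{l:gens} it maps $J(\mu_\alpha)$ onto
$J(\mu_{\alpha-\epsilon_i})$. Suppose that $(\alpha,\epsilon_i)>0$ and
that $f\in K[V]^G$ restricts to zero. We must show that
$f\in J(\mu_\alpha)$.

Use the notation \eqref{e:AB}, and put $v=\alpha_i$ and $w=\dim W$, so
that $2v>w$. Write the elements of $V$ as $(A,B,y)$, where $y\in Y$
collects the arrows not incident with $i$, and write
$G=\GL(v,K)\times G'$. Let $I_j\subseteq K[\End W]$ be the ideal
generated by the $j\times j$ minors. By the fundamental theorems of
invariant theory \cite{DP}, the map $(A,B)\mapsto AB$ identifies the
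$\GL(v,K)$-invariants of $K[V]$ with $(K[\End W]/I_{v+1})\otimes K[Y]$.
Comparing with the same statement for $v-1$, we have
\[
f\in\bigl((I_v/I_{v+1})\otimes K[Y]\bigr)^{G'}.
\]
If $v>w$ then $f=0$, so assume that $k=w-v\ge0$. Note that $k<v$.

Let $\Omega\cong\Lambda^vW^*\otimes\Lambda^vW$ be the span of the
$v\times v$ minors, and consider the multiplication map
\begin{equation}\label{e:minors}
\Omega\otimes K[\End W]\longrightarrow I_v/I_{v+1}.
\end{equation}
This is a surjection of good $\GL(W)\times\GL(W)$-modules. Indeed, by
the straightening law \cite{DEP} the target has a good filtration with
one factor for each partition with exactly $v$ parts. Its highest weight
vectors are the multiples of the monomials $d_1^{n_1}\cdots d_v^{n_v}$
with $n_v\ge1$, where $d_j$ is the leading principal minor of size $j$.
Each of these is the image of the highest weight vector
$d_v\otimes d_1^{n_1}\cdots d_v^{n_v-1}$. Thus \eqref{e:minors} stays
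surjective on applying $\Hom(\Delta,-)$ for any Weyl module $\Delta$,
and so its kernel is good.

The kernel is also good for $G'$, by restriction to a Levi subgroup and
the theorem on tensor products. Hence \eqref{e:minors} stays surjective
on tensoring with $K[Y]$ and taking $G'$-invariants. For $T\in\End W$,
let $\adj(T)\in\End(\Lambda^kW)$ be the transpose of $\Lambda^vT$ for
the pairing $\Lambda^kW\times\Lambda^vW\to\Lambda^wW$. Its entries are,
up to sign, the $v\times v$ minors of $T$. We conclude that
\[
f=\tr\bigl(\Psi(AB,y)\adj(AB)\bigr)
\]
for some $G'$-equivariant polynomial map
$\Psi:\End W\times Y\to\End(\Lambda^kW)$.

For invertible $T$ one has $\adj(T)=\det(T)\Lambda^k(T^{-1})$. Working
with Laurent series in $z^{-1}$, we also have
\[
\det(z+AB)=z^k\det(z+BA),\qquad
(z+AB)^{-1}=z^{-1}\bigl(1-A(z+BA)^{-1}B\bigr).
\]
For $D\in\End(K^v)$, let $\Theta(A,B,D)$ be the coefficient of $z^0$ in
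\[
\det(z+D)\,\Lambda^k\bigl(1-A(z+D)^{-1}B\bigr).
\]
This is an equivariant polynomial map. For $D=BA$ the displayed series
is $\adj(z+AB)$, so $\Theta(A,B,BA)=\adj(AB)$. For $D=0$ it is
$z^v\Lambda^k(1-z^{-1}AB)$, so $\Theta(A,B,0)=0$ because $k<v$.
Therefore
\[
F(x,e)=\tr\bigl(\Psi(AB,y)\,\Theta(A,B,e_i)\bigr)
\]
is an invariant function of $(x,e)\in V\times E$ with $F(x,0)=0$ and
$F(x,\mu(x))=f(x)$. Thus $f\in J(\mu_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cone}]
We use induction on $\sum_i\alpha_i$, the case $\alpha=0$ being trivial.
If $(\alpha,\epsilon_i)>0$ for some $i$, we apply Lemma~\ref{l:drop}. If
the support of $\alpha$ is disconnected, then $\cR(\alpha)$ is the
tensor product of the rings for the components, so is a normal domain.
Thus we may suppose that $\alpha$ is in the fundamental region. By
Lemmas \ref{l:kac} and \ref{l:tight} we may then suppose that $Q$ is
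extended Dynkin and $\alpha=m\delta$.

We add a framing, as is done in characteristic zero in \cite{GG} and
\cite[Proposition 3.1]{CY}. Let $\tilde{Q}$ be obtained by joining a new
vertex $\infty$ by one arrow to a vertex $0$ with $\delta_0=1$, and let
$\tilde\alpha=\epsilon_\infty+m\delta$. For $0<\beta\le m\delta$ we have
\[
(\beta,\tilde\alpha-\beta)=-\beta_0-2q(\beta)<0,
\]
so $\tilde\alpha$ is tight. It is indivisible and $p(\tilde\alpha)=m$,
so $\cR_{\tilde{Q}}(\tilde\alpha)$ is a normal domain of dimension at
most $2m$. By Lemma~\ref{l:drop} it maps onto $\cR_Q(m\delta)$.

On the other hand $\delta\in\Sigma_{0,0}$, so there are simple modules
of dimension $\delta$, and $\dim\cR_Q(\delta)\ge2$. Hence
$\dim\cR_Q(m\delta)\ge2m$ by Lemma~\ref{l:finite}. The surjection is
therefore an isomorphism.
\end{proof}

\section{Local structure}\label{s:local}
Now let $\lambda$ and $\theta$ be arbitrary. In characteristic zero,
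$N(\alpha)$ is \'etale locally isomorphic to a conical reduction for
another quiver \cite{CBno,BS}. We use the same quiver, but compare only
the associated graded rings.

Fix a polystable $\pr$-module $x=\bigoplus_jS_j\otimes K^{\kappa_j}$ of
dimension $\alpha\neq0$, where the $S_j$ are stable and pairwise
non-isomorphic. Its stabilizer is $H=\GL(\kappa)$.

\begin{pro}\label{p:local}
There is a quiver $Q'$ with $p_{Q'}(\kappa)=p(\alpha)$ such that the
completed local ring of $\cN(\alpha)$ at $x$ has a filtration, defining
its topology, whose associated graded ring is $\cR_{Q'}(\kappa)$.
\end{pro}

\begin{proof}
The complex $C(x,x)$, which is $\g\to V\to E$, is the direct sum of the
complexes $C(S_j,S_k)\otimes\Hom(K^{\kappa_j},K^{\kappa_k})$. Decompose
the middle term of $C(S_j,S_k)$ as
$\Ima d^0\oplus V'_{jk}\oplus L_{jk}$, where the first two summands make
up $\Ker d^1$. Also choose a complement to $\Ima d^1$ in the last term.
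This gives decompositions of $H$-modules
\[
V=\Ima d^0\oplus V'\oplus L,\qquad E=E_1\oplus E_2,
\]
such that $d^1$ vanishes on $V'$ and maps $L$ isomorphically onto $E_1$.
The cokernel of $d^1$ in $C(S_j,S_k)$ is zero for $j\neq k$, and for
$j=k$ the trace identifies it with $K$. In this way we identify $E_2$
with $\End(\kappa)$. We use subscripts $1$ and $2$ for components in
$E_1$ and $E_2$.

The alternating form $\omega$ pairs $V'_{jk}$ perfectly with $V'_{kj}$.
So there is a quiver $Q'$, and there are bases $\eta_b$ of the spaces
$V'_{jk}$ indexed by the arrows $b:j\to k$ of its double, such that
$\omega(\eta_b,\eta_{b^*})=1=-\omega(\eta_{b^*},\eta_b)$ for $b\in Q'$
and all other pairings vanish. Writing $y\in V'$ as
$\sum_b\eta_b\otimes y_b$ identifies $V'$ with
$\Rep(\overline{Q'},\kappa)$, and
\[
\mu(y)_2=\sum_{b,b'}\omega(\eta_b,\eta_{b'})\,y_by_{b'}=\mu'(y),
\]
where $\mu'$ is the moment map for $Q'$. The Euler characteristic of
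$C(x,x)$ gives $2q(\alpha)=2\kappa\cdot\kappa-\dim V'$, so
$p_{Q'}(\kappa)=p(\alpha)$.

Let $Z=V'\oplus L$, and define $\psi:Z\to E$ by
$\psi(z)=\mu(x+z)-\lambda=d^1z+\mu(z)$. We use Luna's fundamental lemma,
which holds in all characteristics in the following form
\cite[Section 6]{BR}; see also \cite{DZ} for its use with quivers.
Suppose that an equivariant map of smooth affine varieties is \'etale at
a point, and maps the orbit of that point injectively, with both this
orbit and its image closed. Then the induced map of quotients is \'etale
at the corresponding point.

Choose a chart $V_f\subseteq V^{ss}$ containing $x$, and let
$Z_f=\{z\in Z\mid f(x+z)\neq0\}$. The orbit of $x$ is closed in $V_f$,
we have $\Ker d^0=\operatorname{Lie}H$, and $Z$ is a complement to
$\Ima d^0$. So the lemma applies at $(1,0)$ to
\[
G\times^HZ_f\to V_f,\qquad(g,z)\mapsto g(x+z),
\]
and likewise to $G\times^H(Z_f\times E)\to V_f\times E$. We obtain
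isomorphisms of completed local rings for the two maps
\[
Z_f\dbslash H\to V_f\dbslash G,\qquad
(Z_f\times E)\dbslash H\to(V_f\times E)\dbslash G .
\]
They commute with restriction of functions to the zero section, and with
restriction to the graphs of $\psi$ and $\mu-\lambda$. Both restriction
maps are surjective, and $J$ is by definition the image under the second
of the kernel of the first. Hence the completed local ring of
$\cN(\alpha)$ at $x$ is the completion of $\cR(\psi)$ at the origin.

Filter this ring using the order of vanishing at $0\in Z$. The
associated graded ring is $K[Z]^H/J_0$, where $J_0$ is spanned by the
lowest degree forms of the elements of $J(\psi)$. Since $V'$ is a direct
summand of $Z$, restriction gives a surjection
$K[Z]^H\to\cR_{Q'}(\kappa)$. We show that its kernel is $J_0$. Write
elements of $Z$ as $z=(y,l)$.

Let $\varphi$ be a homogeneous element of the kernel, of degree $n$.
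Then $\varphi(y,0)=F(y,\mu'(y))$ for an invariant $F$ on $V'\times E_2$
with $F(y,0)=0$. We may take $F$ homogeneous of degree $n$, giving
degree two to the coordinates on $E_2$. The invariant
$\chi(z)=\varphi(z)-F(y,\mu(z)_2)$ is homogeneous of degree $n$ and
vanishes on $V'$. Put
\[
\tilde{F}(z,e)=F(y,e_2)+\chi\bigl(y,(d^1|_L)^{-1}e_1\bigr).
\]
Then $\tilde{F}(z,0)=0$, and $\tilde{F}(z,\psi(z))$ is the sum of
$\varphi(z)$ and terms of higher degree. Thus $\varphi\in J_0$.

Conversely, let $\Phi\in J(\psi)$ have lowest form $\varphi$, of degree
$n$. Since $\cR_{Q'}(\kappa)$ is reduced by Theorem~\ref{t:cone}, it
suffices to show that $\varphi(y)=0$ for each semisimple
$y\in(\mu')^{-1}(0)$. For $s\in K$ define
\[
\psi^s(z)=\bigl(d^1z+s\mu(z)_1,\ \mu(z)_2\bigr)\in E_1\oplus E_2,
\]
and let $\Gamma=\{(z,s)\mid s\neq0,\ \psi^s(z)=0\}$. On $\Gamma$ we have
$\psi(sz)=0$, so the polynomial $s^{-n}\Phi(sz)$ vanishes there. Its
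value at $(y,0)$ is $\varphi(y)$. So it is enough to find a formal arc
$z(s)$ with $z(0)=y$ and $\psi^s(z(s))=0$.

The space $Z$ and the maps $\psi^s$ are defined for every multiplicity
vector in place of $\kappa$, compatibly with direct sums. We may
therefore suppose that $y$ is simple. The maps $\psi^s$ take values in
$E_1\oplus\End(\kappa)^\circ$, and since $y$ is a brick, the
differential of $\psi^0$ at $y$ maps onto this space. The arc exists by
Hensel's lemma.
\end{proof}

\begin{cor}\label{c:local}
The scheme $\cN(\alpha)$ is normal, and in particular reduced. If it is
nonempty and $\alpha\neq0$, then $\dim N(\alpha)\ge2p(\alpha)$.
\end{cor}

\begin{proof}
By Theorem~\ref{t:cone} the graded ring in Proposition~\ref{p:local} is
a noetherian normal domain. So the completed local ring is a normal
domain \cite[V, \S1.4]{Bou}, and it has the same dimension.

It remains to see that $\dim\cR_{Q'}(\kappa)\ge2p_{Q'}(\kappa)$ for all
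$\kappa\neq0$. This holds if there is a simple module of dimension
$\kappa$. Otherwise Theorem~\ref{t:cb} and \eqref{e:padd} give
$\kappa=\beta+\gamma$ with $\beta,\gamma\neq0$ and
$p_{Q'}(\beta)+p_{Q'}(\gamma)\ge p_{Q'}(\kappa)$, and we use induction
and Lemma~\ref{l:finite}.
\end{proof}

\section{Connectedness}
Since $G$ is connected, $N(\alpha)$ is connected if and only if
$X(\alpha)$ is. In this section we prove the following.

\begin{pro}\label{p:conn}
$N(\alpha)$ is nonempty if and only if $\alpha\in\N\Rp$, and it is then
connected. The dimension vector of a stable $\pr$-module belongs to
$\Rp$.
\end{pro}

\begin{lem}\label{l:fund}
If $\alpha$ is in the fundamental region and
$\lambda\cdot\alpha=\theta\cdot\alpha=0$, then $N(\alpha)$ is nonempty
and connected.
\end{lem}

\begin{proof}
First let $\theta=0$. If $\alpha$ is tight, the components of
$\mu:V\to E^\circ$ form a regular sequence. So for the filtration by
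degree, the coordinate rings of the scheme-theoretic fibres satisfy
$\gr K[\mu^{-1}(\lambda)]=K[\mu^{-1}(0)]$. By Lemma~\ref{l:koszul} it
follows that $\gr\cR(\mu-\lambda)$ is a subring of the domain
$\cR(\alpha)$. Thus $\cR(\mu-\lambda)$ is a domain, as required.

If $\alpha$ is not tight, we may suppose that $Q$ is extended Dynkin and
$\alpha=m\sigma$, where $\sigma$ is the least positive multiple of
$\delta$ with $\lambda\cdot\sigma=0$. The smaller elements of
$R^+_{\lambda,0}$ are real roots, so $\sigma\in\Sigma_{\lambda,0}$, and
$N(\sigma)$ is nonempty and irreducible by Theorem~\ref{t:cb}(2). We
show that $N(\sigma)^m\to N(m\sigma)$ is onto, adapting
\cite[Lemma 3.2]{CBde}. By induction on $m$ it suffices to show that any
decomposition of $m\sigma$ into elements of $\Sigma_{\lambda,0}$ has a
subsum equal to $\sigma$.

The only imaginary root in $\Sigma_{\lambda,0}$ is $\sigma$, so we may
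suppose that all terms are real roots. No term is then a sum of two
elements of $R^+_{\lambda,0}$. Recall that every nonzero vector with
$q\le1$ is a positive or negative root. For any term $\beta$, the root
$\beta-\sigma$ cannot be positive, so $\beta\le\sigma$. Take a maximal
nonzero subsum $\gamma$ with $q(\gamma)\le1$ and $\gamma\le\sigma$, and
suppose that $\gamma\neq\sigma$. Then $q(\gamma)=1$, so
$(\gamma,m\sigma-\gamma)=-2$, and some remaining term $\beta$ has
$(\gamma,\beta)\le-1$. Thus $q(\gamma+\beta)\le1$, and by maximality
$\gamma+\beta-\sigma$ is a positive root. But then
$\beta=(\gamma+\beta-\sigma)+(\sigma-\gamma)$ is a sum of two elements
of $R^+_{\lambda,0}$, which is impossible.

Now let $\theta$ be arbitrary. By Lemma~\ref{l:kac} and
Proposition~\ref{p:weights} there is an isomorphism of $K[V]^G$-modules
$\HH^0_G(V^{ss},\cK)\cong\cR(\mu-\lambda)$. By the case $\theta=0$ this
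module is nonzero and indecomposable. Since $\cK$ is exact on
$V^{ss}\setminus X(\alpha)$, the set $X(\alpha)$ is nonempty. If it were
the disjoint union of nonempty closed sets $X_1$ and $X_2$, the
Mayer--Vietoris sequence would give
\[
\HH^0_G(V^{ss},\cK)=\HH^0_G(V^{ss}\setminus X_2,\cK)\oplus
\HH^0_G(V^{ss}\setminus X_1,\cK).
\]
Both summands are nonzero, since the class of $1$ restricts to the
function $1$ on $X_1$ and on $X_2$. This is a contradiction.
\end{proof}

We also need the reflections of \cite{CBH} and \cite{Maf}. We recall the
construction to make clear that the characteristic plays no role. Let
$i$ be a loopfree vertex with $(\lambda_i,\theta_i)\neq(0,0)$, and put
\[
\lambda'_j=\lambda_j-(\epsilon_i,\epsilon_j)\lambda_i,\qquad
\theta'_j=\theta_j-(\epsilon_i,\epsilon_j)\theta_i .
\]
Then $\lambda'\cdot s_i(\beta)=\lambda\cdot\beta$, and similarly for
$\theta$. Since $\epsilon_i$ belongs to neither $\Rp$ nor
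$R^+_{\lambda',\theta'}$, the reflection $s_i$ exchanges these sets.

\begin{lem}\label{l:reflect}
There is an equivalence from $\theta$-semistable $\pr$-modules to
$\theta'$-semistable $\Pi^{\lambda'}$-modules which acts as $s_i$ on
dimension vectors. Moreover $N_{\lambda,\theta}(\alpha)$ is connected if
and only if $N_{\lambda',\theta'}(s_i(\alpha))$ is.
\end{lem}

\begin{proof}
By symmetry suppose that $\theta_i\le0$. Use the notation \eqref{e:AB},
with primes for $\Pi^{\lambda'}$-modules. For a $\theta$-semistable
module, $B$ is surjective: either $BA=\lambda_i\neq0$, or $\theta_i<0$
and there is no nonzero quotient module supported at $i$. Dually $A'$ is
injective for a $\theta'$-semistable module.

Say that $M$ and $M'$ are related if they agree away from $i$, the
sequence
\[
0\to M'_i\xrightarrow{A'}W\xrightarrow{B}M_i\to0
\]
is exact, and $A'B'=AB-\lambda_i$. Taking the kernel of $B$, or the
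cokernel of $A'$, one sees that this defines an equivalence between the
$\pr$-modules with $B$ surjective and the $\Pi^{\lambda'}$-modules with
$A'$ injective.

Consider subspaces $U_j\subseteq M_j$ $(j\neq i)$ preserved by the
arrows not incident with $i$, and let $U$ be the resulting subspace of
$W$. They extend to a submodule of $M$ if and only if
$AB(U)\subseteq U$, and the condition for $M'$ is the same. As
$\theta_i\le0\le\theta'_i$, the values of $\theta$ and $\theta'$ on such
extensions are largest when the spaces at $i$ are $B(U)$ and
$(A')^{-1}(U)$ respectively. The dimensions of these two spaces add up
to $\dim U$. So the two dimension vectors are exchanged by $s_i$, and
the largest values agree. Thus the equivalence preserves semistability.

Finally, the variety of related pairs of semistable points is a
principal bundle over each of the two varieties $X$, in each case for a
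general linear group. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conn}]
We use induction on $\sum_i\alpha_i$, for all $\lambda$ and $\theta$ at
once. We may suppose that $\alpha\neq0$ and
$\lambda\cdot\alpha=\theta\cdot\alpha=0$. If $\alpha$ is in the
fundamental region, then it is a root and Lemma~\ref{l:fund} applies. If
its support is disconnected, there is no stable module and $N(\alpha)$
is the product of the varieties for the components. Since roots have
connected support, the induction applies.

So suppose that $(\alpha,\epsilon_i)>0$. If
$(\lambda_i,\theta_i)\neq(0,0)$ we use Lemma~\ref{l:reflect} and the
inductive hypothesis for $s_i(\alpha)$. (If $s_i(\alpha)\notin\N^I$,
then $N(\alpha)$ is empty and $\alpha\notin\N\Rp$.)

There remains the case $\lambda_i=\theta_i=0$. For a stable module whose
dimension vector $\beta$ has $(\beta,\epsilon_i)>0$, we have $BA=0$ and
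$\dim W<2\beta_i$. So $A$ is not injective or $B$ is not surjective, and
stability forces $\beta=\epsilon_i$. In particular a stable module of
dimension $\alpha$ exists only for $\alpha=\epsilon_i$. Also every
polystable module of dimension $\alpha$ has a summand of dimension
$\epsilon_i$, so $N(\alpha-\epsilon_i)\to N(\alpha)$ is onto.

It is now enough to check that $\alpha\in\N\Rp$ implies
$\alpha-\epsilon_i\in\N\Rp$. Some term $\beta$ in a decomposition of
$\alpha$ has $c=(\beta,\epsilon_i)>0$. Either $\beta=\epsilon_i$, or
$s_i(\beta)\in\Rp$ and $\beta-\epsilon_i=s_i(\beta)+(c-1)\epsilon_i$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:normal}]
The criterion for $N(\alpha)$ to be nonempty is in
Proposition~\ref{p:conn}. Let $0\neq\alpha\in\N\Rp$. By that proposition
and Corollary~\ref{c:local}, the scheme $\cN(\alpha)$ is connected and
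normal, so it is an irreducible variety. Hence $N(\alpha)$ is
irreducible too.

The images of the direct sum maps, for the finitely many decompositions
of $\alpha$ into dimension vectors of stable modules, cover $N(\alpha)$.
They are closed by Lemma~\ref{l:finite}. So for one such decomposition
$\alpha=\tau^{(1)}+\dots+\tau^{(r)}$ the map
\begin{equation}\label{e:onto}
N(\tau^{(1)})\times\dots\times N(\tau^{(r)})\longrightarrow N(\alpha)
\end{equation}
is onto. The $\tau^{(j)}$ belong to $\Rp$, and the stable modules are
dense in the irreducible variety $N(\tau^{(j)})$. Thus
$\dim N(\alpha)=2\sum_jp(\tau^{(j)})$.

We next prove Theorem~\ref{t:normal}(2). By Corollary~\ref{c:local} we
have $\sum_jp(\tau^{(j)})\ge p(\alpha)$. If $\alpha\in\Sig$ this forces
$r=1$, so there is a stable module of dimension $\alpha$. Conversely,
suppose that there is one, so that $\alpha\in\Rp$. If $\alpha$ is a sum
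of two or more $\beta^{(j)}\in\Rp$, then the image of
$\prod_jN(\beta^{(j)})$ is a proper closed subset of $N(\alpha)$, whence
\[
2p(\alpha)=\dim N(\alpha)>\sum_j\dim N(\beta^{(j)})
\ge2\sum_jp(\beta^{(j)}).
\]
Thus $\alpha\in\Sig$.

In particular the $\tau^{(j)}$ lie in $\Sig$. Given any decomposition of
$\alpha$ into elements of $\Sig$, form a direct sum of stable modules of
those dimensions. Since \eqref{e:onto} is onto, its summands can be
grouped into modules of dimensions $\tau^{(1)},\dots,\tau^{(r)}$. So the
given decomposition refines $\alpha=\sum_j\tau^{(j)}$.

Collect terms as $\alpha=\sum_tm_t\sigma^{(t)}$. Then \eqref{e:onto}
induces finite surjective maps of irreducible varieties
\[
P=\prod_tS^{m_t}N(\sigma^{(t)})\longrightarrow N(\alpha)
\longrightarrow\cN(\alpha).
\]
We claim that the composite $\pi$ is birational. A general point of $P$
is given by stable modules $S_j$ of dimensions $\tau^{(j)}$, those with
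$p(\tau^{(j)})>0$ being pairwise non-isomorphic. The module
$x=\bigoplus_jS_j$ has exactly $r$ stable summands, so it has no other
preimage in $P$. Thus $\pi$ is generically injective, and it remains to
show that it is separable.

Apply the construction of Section~\ref{s:local} to $x$, and let $j$ run
over the indices with $p(\tau^{(j)})>0$. These $S_j$ have multiplicity
one in $x$. So the spaces $Z_j=V'_{jj}\oplus L_{jj}$ together form a
direct summand of $Z$ on which $H$ acts trivially, and
$\prod_jZ_j\to Z\dbslash H$ is a closed embedding. Let $T_j$ be the
subscheme of $Z_j$ defined by $\mu(S_j+z)=\lambda$. Since $d^1$ maps
$Z_j$ onto $\End(\tau^{(j)})^\circ$ with kernel $V'_{jj}$, the scheme
$T_j$ is smooth at $0$ of dimension $2p(\tau^{(j)})$.

Near the origin, deforming the $S_j$ gives a map $\prod_jT_j\to P$. Its
composite with $\pi$ is unramified at the origin, because
$Z_f\dbslash H\to V_f\dbslash G$ is \'etale there. As $\prod_jT_j$ and
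$\cN(\alpha)$ have the same dimension, this composite is dominant and
separable. Hence $\pi$ is separable, proving the claim.

A finite birational map onto a normal variety is an isomorphism, so
$\pi$ is one. Over an affine open subset of $\cN(\alpha)$ we now have
maps of coordinate rings $K[\cN]\to K[N]\to K[P]$ whose composite is
bijective. The second map is injective, because $N(\alpha)$ is reduced
and $P\to N(\alpha)$ is onto. Therefore
\[
P\cong N(\alpha)\cong\cN(\alpha).
\]
This proves Theorem~\ref{t:main} and part (1) of
Theorem~\ref{t:normal}. Part (3) follows from Lemma~\ref{l:gens}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:integral}]
The representation space of a quiver and its group are defined over
$\Z$. The integral invariants form a saturated subgroup of the
polynomial ring, and they include the $c_k(u)$ for all oriented cycles
$u$. So on tensoring with $K$ they give exactly the invariants over $K$.
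This applies to both $V$ and $V\times E$.

Define $\cR_\Z(\alpha)=\Z[V]^G/J(\mu)$ by the formula of
Section~\ref{s:prelim}. The restriction
$\Z[V\times E]^G\to\Z[V]^G$ is a split surjection, so its kernel
commutes with base change. Therefore
$\cR_\Z(\alpha)\otimes K=\cR(\alpha)=K[N(\alpha)]$.

Let $T$ be the torsion ideal of $\cR_\Z(\alpha)$. The Hilbert series of
$(\cR_\Z(\alpha)/T)\otimes K$ is independent of $K$. By the case of
characteristic zero, this ring therefore has dimension
$2\sum_tm_tp(\sigma^{(t)})$. It is a quotient of the domain
$K[N(\alpha)]$, which has the same dimension, so the two are equal. As
$\cR_\Z(\alpha)/T$ is free, this means that $T\otimes K=0$ for every
$K$. The graded pieces of $T$ are finite, so $T=0$.

Restriction to block diagonal representations defines a graded
homomorphism
\[
\cR_\Z(\alpha)\longrightarrow\bigotimes_t
\bigl(\cR_\Z(\sigma^{(t)})^{\otimes m_t}\bigr)^{S_{m_t}}.
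\]
The symmetric groups permute bases of the tensor powers, so the target
is free and its formation commutes with base change. By
Theorem~\ref{t:main} the homomorphism becomes an isomorphism over every
$K$. Since the graded pieces are free of finite rank, it is an
isomorphism.
\end{proof}

\end{document}
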